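\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{{\mathcal D}}

\begin{document}

\title[Noncommutative $H^\infty$: a short proof]{A short proof of the
characterizations of noncommutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Blecher and
Labuschagne characterizing Arveson's noncommutative $H^\infty$ algebras.
The proof also shows that the unique normal state extension property
alone characterizes these algebras, which answers a question of those
authors.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of $H^\infty$ of the disk depends only on a few
properties of an algebra with a multiplicative measure. The work of
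Helson and Lowdenslager \cite{HL}, Hoffman \cite{Ho}, and Srinivasan and
Wang \cite{SW} showed that density, factorization, logmodularity and
Szeg\"o's theorem single out one class of such algebras. Hoffman and Rossi
\cite{HR} added uniqueness of the absolutely continuous representing
measure to the list. Arveson \cite{AIOA} introduced the corresponding
subalgebras of finite von Neumann algebras, and Blecher and Labuschagne
\cite{BL2} extended the equivalences to them, although they needed a
supplement to the uniqueness condition. Our purpose is to give a simpler
proof of their theorem.

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial
state $\tau$, and $A$ is a {\em tracial subalgebra} of $M$. Thus $A$ is a
weak* closed unital subalgebra, equipped with a multiplicative linear
projection $\Phi$ onto $\D = A \cap A^*$ which preserves $\tau$. Since
$\tau(\Phi(a)d) = \tau(\Phi(ad)) = \tau(ad)$ for $a \in A$ and $d \in \D$,
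this projection is the restriction of the $\tau$-preserving conditional
expectation of $M$ onto $\D$, which we also call $\Phi$. Put
$A_0 = A \cap {\rm Ker}(\Phi)$. This is an ideal of $A$, and
$A = \D + A_0$. We write $B^{-1}$ for the group of invertible elements of
an algebra $B$, and call the elements of $M_+ \cap M^{-1}$ {\em strictly
positive}. Following \cite{BL2}, we say that $A$
\begin{itemize}
\item has {\em factorization}, if each strictly positive element is of the
form $a^*a$ with $a \in A^{-1}$,
\item is {\em logmodular}, if each strictly positive element is a norm
limit of elements of that form,
\item is {\em $\tau$-maximal}, if $A = \{x \in M : \tau(xA_0) = 0\}$,
\item has the {\em unique normal state extension property}, if $g = 1$ is
the only $g \in L^1(M)_+$ with $\tau(ga) = \tau(a)$ for all $a \in A$,
\item satisfies {\em Szeg\"o's theorem}, if for all $h \in L^1(M)_+$,
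$$\Delta(h) = \inf \{\tau(h|a+d|^2) : a \in A_0, \ d \in \D^{-1}, \
\Delta(d) \geq 1\}.$$
\end{itemize}
Here $\Delta$ is the Fuglede-Kadison determinant, recalled in Section 2.

\begin{theorem} \label{main}
The following are equivalent for a tracial subalgebra $A$ of $M$:
\begin{itemize}
\item[(a)] $A + A^*$ is weak* dense in $M$ (in which case $A$ is called a
noncommutative $H^\infty$ algebra),
\item[(b)] $A$ has factorization,
\item[(c)] $A$ is logmodular,
\item[(d)] $A$ satisfies Szeg\"o's theorem,
\item[(e)] $A$ has the unique normal state extension property and is
$\tau$-maximal,
\item[(f)] $A$ has the unique normal state extension property and
$A + A^*$ is dense in $L^2(M)$,
\item[(g)] $A$ has the unique normal state extension property.
\end{itemize}
\end{theorem}

The equivalence of (a)--(f) is \cite[Theorem 1.1]{BL2}. Whether (g)
suffices was left open there. The question was taken up again in
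\cite[Section 2]{BL4}, and we know of no earlier solution. Including (g)
shortens the proof, since (d), (e) and (f) then need no separate converses
beyond the observation that they imply (g).

The simplest previous proof known to us is the revision of \cite{BL2} in
\cite[Section 3]{BLS}. It obtains maximality by adapting the proof of
Exel's theorem \cite{E}. It reaches (d) through Jensen's formula, which is
proved by Labuschagne's induction with Newton approximants to square roots
\cite{L} (see also \cite{N}). It reaches (a) through variational formulae
for $\Delta$ on $L^1(M)$ and a lemma of Hoffman and Arens on
$\int \log|1-th|$. A further argument with weighted spaces is needed to
get $L^2$-density from (d).

We use none of these steps, and no result from the theory of subdiagonal
algebras. The implication (c) $\Rightarrow$ (a) comes from the identity
$a - (a^{-1})^* = (a^{-1})^*(a^*a-1)$. The consequences of (g) all come from
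a single orthogonal projection. With weights close to $1$ in $L^1(M)$, this
projection gives maximality. With the weights $b^{k/n}$, it gives a
telescoping product which evaluates the Szeg\"o infimum. Factorization
follows at once. The projection itself is an old device, and we indicate
its sources, and those of our other borrowings, as we go. We mention that
Ji \cite{J} has recently announced an extension of Exel's theorem to
arbitrary von Neumann algebras. That result assumes weak* density. We know
only its statement, and do not use it.

We close this section with the standard facts on noncommutative integration
that we need (see \cite{FK,PX}). The spaces $L^p(M)$ lie in the
$*$-algebra of closed densely defined operators affiliated with $M$, where
all sums and products are taken. We have
$M \subset L^2(M) \subset L^1(M)$ with dense inclusions, and $L^1(M)$ is
the predual of $M$ under the trace pairing. The inner product of $L^2(M)$
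is $\langle x,y\rangle = \tau(y^*x)$, and $[{\mathcal S}]_2$ denotes the
closure of ${\mathcal S}$ in this space. The map $\Phi$ extends to a
positive, contractive, trace preserving $\D$-bimodule map of $L^1(M)$ onto
$L^1(\D)$, and on $L^2(M)$ it is the orthogonal projection onto $L^2(\D)$.
Every isometry or coisometry in $M$ is unitary.

\section{The determinant and the Szeg\"o infimum}

If $h \in L^1(M)_+$ has spectral distribution $\mu$ with respect to $\tau$,
then
$$\Delta(h) = \exp \int \log t \, d\mu(t) \; \in \; [0,\infty),$$
and in general $\Delta(x) = \Delta(|x|)$. By monotone convergence,
$\Delta(h) = \inf_{\epsilon > 0} \Delta(h + \epsilon 1)$, so this is the
determinant used in \cite{BL2}. The one theorem about it that we quote is
that
$$\Delta(xy) = \Delta(x)\Delta(y), \qquad \Delta(x^*) = \Delta(x),
\qquad x, y \in M^{-1}$$
(see \cite{FuK} and \cite[4.3.1]{AIOA}). The inequality between the
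arithmetic and geometric means, applied to $\mu$, says that
$\Delta(h) \leq \tau(h)$, with equality only if $h$ is a scalar. In
particular,
\begin{equation} \label{amgm}
\Delta(x) \leq \|x\|_2, \qquad x \in M^{-1}.
\end{equation}

Call $x \in A$ {\em admissible} if $\Phi(x) \in \D^{-1}$ and
$\Delta(\Phi(x)) \geq 1$, and put
$$S(h) = \inf \{\tau(h|x|^2) : x \text{ admissible}\}, \qquad
h \in L^1(M)_+ .$$
Szeg\"o's theorem is then the assertion that $S = \Delta$ on $L^1(M)_+$.
The function $S$ is increasing, and interchanging two infima shows that
$S(h) = \inf_{\epsilon > 0} S(h + \epsilon 1)$.

\section{Logmodularity and density}

\begin{lemma} \label{one}
Let $(c_n)$ be a sequence in $M$ with $\limsup_n \|c_n\| \leq 1$ and
$\liminf_n {\rm Re}\, \tau(c_n) \geq 1$. Then $c_n \to 1$ weak*.
\end{lemma}

\begin{proof}
We have
$\|1-c_n\|_2^2 \leq 1 - 2\,{\rm Re}\,\tau(c_n) + \|c_n\|^2$, so that
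$c_n \to 1$ in $L^2(M)$. Since $(c_n)$ is bounded and $L^2(M)$ is dense in
$L^1(M)$, the result follows.
\end{proof}

\begin{proposition} \label{dense}
If $A$ is logmodular, then $A + A^*$ is weak* dense in $M$.
\end{proposition}

\begin{proof}
It suffices to approximate a selfadjoint $h \in M$ with $\|h\| < 1$. Choose
$a_n \in A^{-1}$ with $\|a_n^*a_n - (1 + h/n)\| \leq n^{-2}$, so that
$$h_n = n(a_n^*a_n - 1) \longrightarrow h \quad \text{in norm}.$$
The element $\Phi(a_n)$ is invertible in $\D$, with inverse
$\Phi(a_n^{-1})$. Multiplying $a_n$ on the left by a unitary of $\D$, we
may therefore assume that $\Phi(a_n)$ is positive. Put $c_n = a_n^{-1}$.
Since $a_n^*a_n \to 1$ in norm, both $\|a_n\|$ and $\|c_n\|$ tend to $1$.
Also $\Phi(c_n) = \Phi(a_n)^{-1} \geq \|a_n\|^{-1} 1$, and so
$\tau(c_n) \geq \|a_n\|^{-1}$. By Lemma \ref{one}, $c_n^* \to 1$ weak*.
Hence the elements
$$n(a_n - c_n^*) = c_n^* h_n$$
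of $A + A^*$ converge weak* to $h$.
\end{proof}

\section{Unique normal state extensions}

The first result of this section, and its proof, are from
\cite[Theorem 4.2]{BL2}. We include the argument for completeness.

\begin{proposition} \label{dg}
If $A$ satisfies Szeg\"o's theorem, then it has the unique normal state
extension property.
\end{proposition}

\begin{proof}
Let $g \in L^1(M)_+$ satisfy $\tau(ga) = \tau(a)$ for all $a \in A$. Write
an admissible $x$ as $d + y$, with $d \in \D$ and $y \in A_0$. Since
$d^*y \in A_0$, both $\tau(gd^*y)$ and its conjugate $\tau(gy^*d)$ vanish.
Thus by (\ref{amgm}),
$$\tau(g|x|^2) = \tau(|d|^2) + \tau(g|y|^2) \geq \Delta(d)^2 \geq 1 .$$
So $\Delta(g) = S(g) \geq 1 = \tau(g)$, which forces $g = 1$.
\end{proof}

The next lemma is the only place where we use (g) as a hypothesis directly.
It is the projection argument of Helson and Lowdenslager \cite{HL}, which
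Arveson used for factorization \cite[4.2.1]{AIOA}. For bounded weights it
is essentially contained in the proofs of
\cite[Lemma 4.1 and Theorem 4.6]{BL2}. We need it for integrable weights.

\begin{lemma} \label{proj}
Suppose that $A$ has the unique normal state extension property. Let
$w \in L^1(M)$ satisfy $w \geq \epsilon 1$ for some $\epsilon > 0$. Then
there are $s \in L^1(\D)$ with $\epsilon 1 \leq s \leq \Phi(w)$, and a
unitary $u \in M \cap [Aw^{1/2}]_2$, such that
\begin{itemize}
\item[(i)] $\tau(w|x|^2) \geq \tau(s|\Phi(x)|^2)$ for all $x \in A$,
\item[(ii)] $a = uw^{-1/2}$ belongs to $M \cap [A]_2$, and satisfies
$a^*a = w^{-1}$ and $\Phi(a) = s^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\xi = w^{1/2} \in L^2(M)$ and $K = [A_0\xi]_2$, and note that
$\xi^{-1} \in M$. Since $A_0$ is an ideal and $\D$ is selfadjoint,
$$AK \subset K, \qquad \D K^\perp \subset K^\perp, \qquad
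A_0[A\xi]_2 \subset K .$$
Let $\eta$ be the orthogonal projection of $\xi$ onto $K^\perp$, and set
$s = \Phi(\eta\eta^*)$. If $x \in A$, then
$$x\xi - \Phi(x)\eta = (x - \Phi(x))\xi + \Phi(x)(\xi - \eta) \in K,$$
whereas $\Phi(x)\eta \in K^\perp$. Hence
$\|x\xi\|_2^2 \geq \|\Phi(x)\eta\|_2^2$, which is (i). Letting $x$ range
over $\D$ in (i), we get $s \leq \Phi(w)$.

Since $\eta \in \xi + K$ and $\xi^{-1}$ is bounded, we have
$\eta\xi^{-1} = 1 + p$ with $p \in [A_0]_2$. In particular $\Phi(p) = 0$.
Applying $\Phi$ to the inequality
$\eta\eta^* \geq \epsilon\, \eta w^{-1}\eta^* = \epsilon (1+p)(1+p)^*$
gives $s \geq \epsilon(1 + \Phi(pp^*)) \geq \epsilon 1$.

Thus $s^{-1/2} \in \D$, and $u = s^{-1/2}\eta$ lies in
$[A\xi]_2 \cap K^\perp$. For $x \in A_0$ we have $xu \in K$, and so
$\tau(xuu^*) = \langle xu,u\rangle = 0$. Also $\Phi(uu^*) = 1$. These two
facts show that $\tau(xuu^*) = \tau(x)$ for all $x \in A$. By hypothesis
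$uu^* = 1$, so $u$ is a unitary in $M$. Finally,
$a = u\xi^{-1} = s^{-1/2}(1+p)$. The first expression shows that $a \in M$
and $a^*a = w^{-1}$, and the second that $a \in [A]_2$ and
$\Phi(a) = s^{-1/2}$.
\end{proof}

\section{Maximality}

The following result takes the place of Exel's argument. Choosing a weight
which dominates an annihilating functional is familiar from proofs of the
F.\ and M.\ Riesz theorem (cf.\ \cite[Section 3]{BL4}). Multiplying by
analytic contractions which tend to $1$ is the idea of the classical
Hoffman-Wermer lemma (see \cite{G}).

\begin{proposition} \label{max}
If $A$ has the unique normal state extension property, then
$A = M \cap [A]_2$.
\end{proposition}

\begin{proof}
Let $x \in M \cap [A]_2$, and let $f \in L^1(M)$ satisfy $\tau(Af) = 0$.
As $A$ is weak* closed, it is enough to show that $\tau(xf) = 0$. Apply
Lemma \ref{proj} to $w_n = 1 + |f^*|/n$, obtaining $s_n$, $u_n$ and $a_n$.
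Then $\|a_n\| \leq 1$, and by convexity of $t \mapsto t^{-1/2}$,
$$\tau(a_n) = \tau(s_n^{-1/2}) \geq \tau(s_n)^{-1/2} \geq
\tau(w_n)^{-1/2} \longrightarrow 1 .$$
By Lemma \ref{one}, $a_n \to 1$ weak*.

The operator $\zeta_n = w_n^{-1/2}f$ is in $L^2(M)$, because
$\zeta_n\zeta_n^* = |f^*|^2 w_n^{-1} \leq n|f^*|$. The continuous
functional $y \mapsto \tau(y\zeta_n)$ on $L^2(M)$ vanishes on $Aw_n^{1/2}$,
and hence on $[Aw_n^{1/2}]_2$. The latter space contains $Au_n$. Since
$u_n$ is bounded and $x \in [A]_2$, it also contains $xu_n$. Therefore
$$0 = \tau(xu_n\zeta_n) = \tau(xa_nf) \longrightarrow \tau(xf),$$
as required.
\end{proof}

\section{Szeg\"o's theorem and factorization}

\begin{lemma} \label{comp}
Suppose that $A$ has the unique normal state extension property, and let
$b \in M$ be strictly positive. Then there is an $a \in A \cap M^{-1}$ with
$a^*a = b^{-1}$, $\Phi(a) \in \D^{-1}$ and $S(b) = \Delta(\Phi(a))^{-2}$.
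Moreover $S(1) = 1$, and
\begin{equation} \label{step}
S(h) \leq S(b)\, \tau(hb^{-1}), \qquad h \in L^1(M)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Take $s$ and $a$ from Lemma \ref{proj}, with $w = b$. Then $a \in M^{-1}$,
and $a \in A$ by Proposition \ref{max}. Since
$\epsilon 1 \leq s \leq \Phi(b)$, both $s$ and $\Phi(a) = s^{-1/2}$ are in
$\D^{-1}$. For admissible $x$, Lemma \ref{proj} (i) and (\ref{amgm}) give
$$\tau(b|x|^2) \geq \|\Phi(x)s^{1/2}\|_2^2 \geq
\Delta(\Phi(x))^2\Delta(s) \geq \Delta(s).$$
Thus $S(b) \geq \Delta(s)$. On the other hand, $\Delta(s)^{1/2}a$ is
admissible, so that $S(h) \leq \Delta(s)\tau(hb^{-1})$ for every
$h \in L^1(M)_+$. Taking $h = b$, we see that
$S(b) = \Delta(s) = \Delta(\Phi(a))^{-2}$, and (\ref{step}) follows. If
$b = 1$, then we may take $\epsilon = 1$, and so $s = 1$.
\end{proof}

Inequality (\ref{step}) suggests that $\log S$ has the same derivative as
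$\log \Delta$, and the next proof is a discrete integration of this. As in
\cite{L}, the determinant appears at the end as a limit of power means.

\begin{theorem} \label{szego}
If $A$ has the unique normal state extension property, then $A$ satisfies
Szeg\"o's theorem and has factorization.
\end{theorem}

\begin{proof}
Let $b \in M$ be strictly positive. For $0 \leq k < n$, two applications of
(\ref{step}) give
$$\tau(b^{-1/n})^{-1} \; \leq \; \frac{S(b^{(k+1)/n})}{S(b^{k/n})}
\; \leq \; \tau(b^{1/n}).$$
Multiplying over $k$, and using $S(1) = 1$, we obtain
$$\tau(b^{-1/n})^{-n} \; \leq \; S(b) \; \leq \; \tau(b^{1/n})^n .$$
Since $\tau(b^t) = 1 + t\,\tau(\log b) + O(t^2)$ as $t \to 0$, both bounds
tend to $\Delta(b)$. Thus $S(b) = \Delta(b)$.

Next let $h \in L^1(M)$ with $h \geq \epsilon 1$ for some $\epsilon > 0$,
and put $b_n = \min(h,n)$. By the case just treated and (\ref{step}),
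$$\Delta(b_n) = S(b_n) \leq S(h) \leq \Delta(b_n)\,\tau(hb_n^{-1})
\leq \Delta(b_n)\,(1 + \tau(h)/n).$$
Since $\Delta(b_n) \to \Delta(h)$, we get $S(h) = \Delta(h)$. For a general
$h \in L^1(M)_+$, apply this to $h + \epsilon 1$ and take the infimum over
$\epsilon > 0$. This proves Szeg\"o's theorem.

We turn to factorization. Given a strictly positive $b$, Lemma \ref{comp}
applied to $b^{-1}$ yields $a \in A \cap M^{-1}$ with $a^*a = b$,
$\Phi(a) \in \D^{-1}$, and
$$\Delta(\Phi(a)) = S(b^{-1})^{-1/2} = \Delta(b)^{1/2} = \Delta(a).$$
In the same way, there is $c \in A \cap M^{-1}$ with $c^*c = (aa^*)^{-1}$,
$\Phi(c) \in \D^{-1}$, and $\Delta(\Phi(c)) = \Delta(c)$. Then $v = ca$ is
unitary, and $\Phi(v) = \Phi(c)\Phi(a)$. By (\ref{amgm}),
$$\|\Phi(v)\|_2 \geq \Delta(\Phi(v)) = \Delta(c)\Delta(a) = \Delta(v) = 1
= \|v\|_2 .$$
As $\Phi$ is an orthogonal projection on $L^2(M)$, it follows that
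$v = \Phi(v) \in \D$. Hence $a^{-1} = v^*c \in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{szego} and Proposition \ref{dg}, (g) is equivalent to (d)
and implies (b). The implications (b) $\Rightarrow$ (c) and
(e) $\Rightarrow$ (g) are trivial, and (c) $\Rightarrow$ (a) is
Proposition \ref{dense}. Two routine implications close the cycle.

(a) $\Rightarrow$ (f). By (a), no nonzero element of $L^1(M)$ annihilates
$A + A^*$. Since $L^2(M) \subset L^1(M)$, it follows that $A + A^*$ is dense
in $L^2(M)$. If $g \in L^1(M)_+$ and $\tau(ga) = \tau(a)$ for all $a \in A$,
then the selfadjoint element $g - 1$ annihilates $A$, and hence also $A^*$.
So $g = 1$.

(f) $\Rightarrow$ (e). Since $\tau(AA_0) = 0$, the spaces $A$ and $A_0^*$
are orthogonal in $L^2(M)$. Their sum is $A + A^*$, which is dense, so the
orthogonal complement of $A_0^*$ is $[A]_2$. By Proposition \ref{max},
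$$\{x \in M : \tau(xA_0) = 0\} = M \cap [A]_2 = A . \qedhere$$
\end{proof}

{\bf Remark.} Exel's theorem and Jensen's formula for a noncommutative
$H^\infty$ algebra $A$ are now corollaries. Any tracial subalgebra $B$
containing $A$, with the same expectation $\Phi$, has $\tau(BA_0) = 0$, and
so equals $A$ by (e). If $x \in A^{-1}$, then testing $S(|x|^{-2})$ on the
admissible element $x/\Delta(\Phi(x))$ gives
$\Delta(\Phi(x)) \leq \Delta(x)$, by (d). The same inequality for $x^{-1}$
shows that equality holds.

\medskip

{\bf Closing Remark.} Proposition \ref{dense} does not really need a trace.
Let $A$ be a logmodular unital subalgebra of any von Neumann algebra $M$,
and let $\Phi$ be a faithful normal conditional expectation onto a von
Neumann subalgebra $\D \subset A$ which is multiplicative on $A$. In the
notation of that proof, $\|a_n\|^{-1}1 \leq \Phi(c_n) \leq \|c_n\|1$. So any
weak* cluster point $c$ of $(c_n)$ is a contraction with $\Phi(c) = 1$.
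Then $\Phi(|c-1|^2) \leq 0$, whence $c = 1$, and we conclude as before that
$A + A^*$ is weak* dense in $M$.

\end{document}
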